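# Density dependence of the closed-channel fraction of an optically probed Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed-channel fraction $Z_{cc}$ of a Fermi gas is measured by laser-induced atom loss, and its density exponent, $Z_{cc}\propto T_F^\alpha$, is read from the shape of the decay. Existing decay laws keep the gas at zero temperature and give $\alpha=1/2$ at unitarity and $3/2$ in the BCS limit. Here we derive an exact expression for the energy carried off by the lost atoms, at any coupling and temperature. It shifts the exponent by an amount that survives for an arbitrarily weak probe and a deeply degenerate gas. In a harmonic trap on the BCS side we find $\alpha=327/110+1.80\,k_Fa$ for $T_c\ll T\ll T_F$, whose leading term is almost twice the accepted value. For the uniform unitary superfluid we obtain $\zeta_e/(\xi\zeta)\le\alpha\le1/2$, where $\xi$, $\zeta$ and $\zeta_e$ are the Bertsch, contact and effective-range parameters. This implies the universal inequality $\zeta_e\le\xi\zeta/2$. At high temperature we give the exponent in closed form across the resonance.

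## I. Introduction

Near a Feshbach resonance, colliding atoms spend a small part of their time as tightly bound closed-channel molecules [1]. The fraction $Z_{cc}$ of atoms in this form is proportional to Tan's contact per atom [2–4]. Two-body physics alone would make it independent of density. Its dependence on the Fermi temperature $T_F$ therefore tests many-body theories of the BCS–BEC crossover.

In experiments, a laser removes the molecules and $Z_{cc}$ is deduced from the loss rate [5]. Liu *et al.* [6] observed the density dependence in this way in $^6$Li. They found $Z_{cc}\propto T_F^{1/2}$ at unitarity. On the BCS side, fits of the atom number to $N\propto(t+\Delta t)^{-3/\alpha}$ gave $\alpha=1.68$ at 925 G and $2.10$ at 1000 G. Following Ref. [7], Jäger and Hecker Denschlag [8] measured the contact to about 2%. Their decay curves correspond to $\alpha=0.8(2)$ at unitarity and $1.9(2)$ at $1/k_Fa=-1.65$.

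Pairing theories [9] relate $Z_{cc}$ to the squared gap. Werner, Tarruell and Castin [3] showed that the Hartree energy dominates instead at weak coupling. They derived the decay laws now in use, with $\alpha=1/2$ at unitarity and $3/2$ in the BCS limit. These laws assume that the gas remains in its ground state. Reference [8] suggested heating as the cause of its larger exponents, but did not calculate it.

Loss is known to heat a gas by creating holes in the Fermi sea [10] and by anti-evaporation [11]. Kinetic theories have derived the resulting decay for weakly interacting $p$-wave fermions [12] and for a uniform nondegenerate $s$-wave gas [13]. They do not cover the degenerate $s$-wave gas of these experiments.

In this paper we obtain the exponent of the decay with the heating included, starting from an exact energy balance for the two-channel model. We bound it from both sides for the uniform unitary superfluid, and calculate it to next-to-leading order on the BCS side. We also prove that the accepted BCS decay law fails at every initial temperature. All results are analytical, and the experimental numbers are quoted from the literature.

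## II. Results and discussion

We set $\hbar=k_B=1$ and consider a spin-balanced gas in a potential $V(\mathbf r)$. The two-channel Hamiltonian [3] is $H=H_a+H_b+H_\Lambda$, where $H_a$ involves only atoms and

$$
H_b=\int\phi^\dagger\Big(E_b-\frac{\nabla^2}{4m}+2V\Big)\phi ,\qquad H_\Lambda=\Lambda\int(\phi^\dagger\Psi+\Psi^\dagger\phi).
$$

Here $\phi(\mathbf r)$ annihilates a molecule and $\Psi(\mathbf r)$ a close pair of atoms. With $N_b$ molecules, $Z_{cc}=2N_b/N$. The laser removes molecules at a rate $\gamma$, according to the master equation [3]

$$
\dot\rho=-i[H,\rho]+\gamma\int\Big(\phi\rho\phi^\dagger-\tfrac12\{\phi^\dagger\phi,\rho\}\Big). \tag{1}
$$

As in Refs. [3,6,8], we take the probe to be weak enough that the gas stays in equilibrium. The state is then a Gibbs state whose atom number $N$ and energy $E$ evolve under Eq. (1) [14]. We assume no other loss or heating, and return to evaporation at the end. Explicit results use a broad resonance and the local density approximation. For a broad resonance, $N_b\propto-(\partial E/\partial a^{-1})_{S,N}$, with a prefactor that depends only on the magnetic field [3].

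We first derive the energy balance. An observable $O$ that commutes with $H$ obeys $d\langle O\rangle/dt=\gamma\,\mathrm{Re}\int\langle\phi^\dagger[O,\phi]\rangle$. Hence

$$
\dot N=-\gamma Z_{cc}N,\qquad \dot E=-\gamma\langle H_b+\tfrac12H_\Lambda\rangle\equiv\epsilon\dot N, \tag{2}
$$

where $\epsilon$ is the energy removed per lost atom.

The terms $E_bN_b$ and $\langle H_\Lambda\rangle$ both depend strongly on short-distance physics, but they enter in a special combination. Under the rescaling $E_b\to\lambda E_b$, $\Lambda\to\sqrt\lambda\,\Lambda$, the Hellmann–Feynman theorem gives $(\partial_\lambda E)_{S,N}=E_bN_b+\frac12\langle H_\Lambda\rangle$ at $\lambda=1$. This rescaling preserves $a$ and changes the effective range $r_e$ (Supplementary Sec. A). Therefore

$$
\epsilon=\bar V+\frac{\bar K}{2}+\frac{\partial_\lambda E}{2N_b}
=\bar V+\frac{\bar K}{2}-\frac1m\,\frac{\partial E/\partial r_e}{\partial E/\partial a^{-1}} . \tag{3}
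$$

Here $\bar V$ and $\bar K$ are the averages of $V$ and of the kinetic energy $P^2/4m$ over the molecules. The first form is exact in the two-channel model, and the second is its zero-range limit.

The last term is half the mean relative energy of a close pair, whose link to $\partial E/\partial r_e$ was found by Werner and Castin [15]. The average $\bar K$ converges because the pair momentum distribution falls as $P^{-7.5}$ [16]. The heating is thus universal, unlike that caused by one-body loss, which depends on the cutoff [17].

There are now two exponents to distinguish. Let $e=E/N$ and $s=S/N$, and write $N\propto T_F^\nu$, with $\nu=3$ in a harmonic trap and $\nu=3/2$ in a box. Clouds prepared separately at the same $s$ give

$$
\alpha_{\rm eq}=(\partial\ln Z_{cc}/\partial\ln T_F)_s .
$$

A single decay gives $\alpha=d\ln Z_{cc}/d\ln T_F$ along its trajectory. When $\alpha$ is constant, Eq. (2) yields the fitting law $N\propto(t+\Delta t)^{-\nu/\alpha}$.

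Combining $dE=\epsilon\,dN$ with $dE=NT\,ds+(\mu+Ts)\,dN$, we find

$$
T\,ds=-Q\,d\ln N,\qquad Q=\mu+Ts-\epsilon . \tag{4}
$$

We call $Q$ the heat per lost atom. Since $(\partial e/\partial s)_N=T$, the chain rule gives

$$
\boxed{\ \alpha=\alpha_{\rm eq}-\nu\,Q\,\Big(\frac{\partial\ln Z_{cc}}{\partial e}\Big)_N\ } \tag{5}
$$

Equations (3)–(5) determine $\alpha$ from equilibrium quantities at any coupling and temperature. The rate $\gamma$ has dropped out, so lowering the laser power does not reduce the correction.

We begin with unitarity, where dimensional analysis gives $\alpha_{\rm eq}=1/2$ at every temperature. The uniform ground state has

$$
e_0=\tfrac35E_F\Big(\xi-\frac{\zeta}{k_Fa}+\zeta_ek_Fr_e+\dots\Big),
$$

so Eq. (3) becomes $\epsilon=\bar K/2+2E_F\zeta_e/\zeta$, with $\bar K\ge0$.

An upper bound on $\epsilon$ follows from the variational principle. Let $|0\rangle$ minimize $H-\mu\hat N$, with eigenvalue $\Omega_0$. Then

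$$
0\le\int\langle0|\phi^\dagger(H-\mu\hat N-\Omega_0)\phi|0\rangle=2N_b(\mu-\epsilon). \tag{6}
$$

With $\mu=\xi E_F$ we obtain

$$
\frac{2\zeta_e}{\zeta}\le\frac{\epsilon}{E_F}\le\xi,\qquad\text{and hence}\qquad \zeta_e\le\frac{\xi\zeta}{2}. \tag{7}
$$

To our knowledge, this constraint among the three universal constants is new. The Monte Carlo values $\xi=0.372(5)$ [18] and $\zeta\simeq0.90$ [19] give $\zeta_e\le0.17$. Direct calculations find $\zeta_e=0.12(3)$ [18] and $0.127(4)$ [20].

Equality in Eq. (6) requires every nonzero state $\phi_{\mathbf P}|0\rangle$ to be a ground state, so that all molecules have $\mathbf P=0$. This holds in zero-temperature BCS mean-field theory, which therefore shows no heating. In the real gas the pair momentum distribution has a tail proportional to the three-body contact [16], which has been measured to be nonzero [21]. The heat is then strictly positive.

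To evaluate Eq. (5) as $T\to0$, we use the phonon contribution to the contact [22]. At fixed entropy and volume, the phonon energy is proportional to the sound speed $c$. With $x=1/k_Fa$, this gives

$$
\partial_xe=\partial_xe_0+(e-e_0)\,\partial_x\ln c .
$$

The equation of state yields $mc^2=\frac23E_F(\xi-\frac25\zeta x)$, so $\partial_x\ln c=-\zeta/5\xi$. Dividing by $\partial_xe_0=-\frac35\zeta E_F$, we find $\partial\ln Z_{cc}/\partial e=1/3\mu$. In a box, therefore,

$$
\alpha=\frac{\epsilon}{2\mu},\qquad \frac{\zeta_e}{\xi\zeta}\le\alpha\le\frac12\qquad(T\to0). \tag{8}
$$

The lower limit is about $0.36$. The decay exponent thus measures directly the energy of the pairs being removed.

In a harmonic trap the molecule density varies as $(\mu-V)^2$ and the local heat as $\mu-V$. The weighted mean of $\mu-V$ is $2\mu/3$, and $e=3\mu/4$. Consequently

$$
\alpha=\frac12-A\Big(\frac{\partial\ln Z_{cc}}{\partial\ln E}\Big)_N,\qquad 0\le A\big|_{T=0}\le\frac83\Big(1-\frac{2\zeta_e}{\xi\zeta}\Big), \tag{9}
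$$

where $A=3Q/e$. For this case we obtain only the bound on $A$, and do not evaluate the derivative.

Next we turn to the BCS side in a harmonic trap. At leading order in $a$, the molecule density is proportional to $n^2$, and atoms are removed uniformly from the local Fermi sea. Each deposits on average a heat $\frac25(\mu-V)$. With the weight $n^2\propto(\mu-V)^3$, the mean of $\mu-V$ is $8\mu/11$. Thus $Q=\frac{16}{55}E_F$.

Using $s=\pi^2T/T_F$ in Eq. (4), we find

$$
\Big(\frac{T}{T_F}\Big)^2=\Big(\frac{T}{T_F}\Big)_0^2+\frac{32}{55\pi^2}\ln\frac{N_0}{N}\qquad(T\ll T_F). \tag{10}
$$

A 10% loss raises $T/T_F$ from $0.05$ to $0.09$. A weakly coupled superfluid turns normal after losing a fraction of order $(T_c/T_F)^2$ of its atoms, which is exponentially small. The relevant degenerate state is therefore the Fermi liquid.

Its energy is $E=E_0+S^2/2\sigma$, where $\sigma(N,a)=S/T$. Differentiating with respect to $a$ gives

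$$
\Big(\frac{\partial\ln Z_{cc}}{\partial e}\Big)_N=-\frac{\partial_a\ln\sigma}{\partial_ae_0}\qquad(T\ll T_F). \tag{11}
$$

At leading order this equals $-27/(16E_F)$, so the correction in Eq. (5) is $3\cdot\frac{16}{55}\cdot\frac{27}{16}=\frac{81}{55}$. Supplementary Secs. B and C evaluate all factors through the next order. For $T_c\ll T\ll T_F$,

$$
\boxed{\ \alpha=\underbrace{\frac32+0.276\,k_Fa}_{\alpha_{\rm eq}}+\frac{81}{55}\big(1+1.034\,k_Fa\big)=\frac{327}{110}+1.80\,k_Fa\ } \tag{12}
$$

up to terms of order $(k_Fa)^2$, with $k_F=\sqrt{2mT_F}$. The correction survives at low temperature because it depends on the heat deposited, which stays finite. In the BCS limit it changes the decay power $3/\alpha$ from $2$ to $110/109$.

The failure of the standard law extends beyond the degenerate stage. At leading order in $a$, we prove in Supplementary Sec. D that for every initial temperature and at all times

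$$
\frac{Z_{cc}(t)}{Z_{cc}(0)}\le1.22\,\Big[\frac{T_F(t)}{T_F(0)}\Big]^3,\qquad N(t)\ge\frac{N_0}{1+1.22\,\Gamma_0t}, \tag{13}
$$

where $\Gamma_0=\gamma Z_{cc}(0)$. The law $N=N_0/(1+\Gamma_0t/2)^2$ of Refs. [3,8] violates this bound for $\Gamma_0t>0.88$. The proof also shows that the cloud grows as it loses atoms, whereas a ground-state cloud would shrink.

At high temperature, where unbound atoms form a nearly ideal classical gas, we can treat any $a$. The molecules have a thermal center-of-mass distribution. Their relative energy is weighted by the imaginary part of the two-body $T$ matrix, as in Eq. (S1). Thus $Z_{cc}\propto NT^{-3}W(T)$, where

$$
\begin{aligned}
W&=\frac2\pi\int_0^\infty\frac{k^2e^{-k^2/mT}}{a^{-2}+k^2}\,dk+\frac2a\,\Theta(a)\,e^{1/ma^2T}\\
&=\sqrt{mT}\,\Big[\pi^{-1/2}+y\,e^{y^2}(1+\mathrm{erf}\,y)\Big],\qquad y=\frac{1}{a\sqrt{mT}} .
\end{aligned}
$$

At fixed $s$ we have $T\propto T_F$, so $\alpha_{\rm eq}=d\ln W/d\ln T$. The same derivative is the mean relative energy in units of $T$. Adding the center-of-mass energy $3T$ gives $2\epsilon=(3+\alpha_{\rm eq})T$. With $E=3NT$ we find $d\ln T/d\ln N=(\alpha_{\rm eq}-3)/6$, and hence

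$$
\alpha=3+\tfrac12(3-\alpha_{\rm eq})^2 . \tag{14}
$$

This is $33/8$ in the BCS limit and $49/8$ at unitarity. In a box, the same steps give $n\propto t^{-3/4}$ and $T\propto t^{1/4}$ at unitarity, in agreement with Ref. [13].

Table I compares Eq. (12) with the two measurements at weakest coupling. The range of $\alpha$ runs from Eq. (12) as written to the form with $1+1.034\,k_Fa$ replaced by $(1-1.034\,k_Fa)^{-1}$. It indicates the size of higher orders and is not an error bound.

**Table I.** Exponents on the BCS side. At 1000 G we use $T_F=0.45\ \mu$K and the resonance parameters of Ref. [23].

| Field | $k_Fa$ | Measured | $\alpha_{\rm eq}$ | $\alpha$ |
|---|---|---|---|---|
| 1078 G [8] | $-0.61$ | 1.9(2) | 1.33 | 1.9–2.2 |
| 1000 G [6] | $-0.72$ | 2.10 | 1.30 | 1.7–2.1 |

Heating has the right sign and size to account for the excess, with no adjustable parameter. The comparison is only indicative, because $k_F|a|$ is not small, the fits cover a finite part of the decay, and the traps have finite depth. Moreover, Ref. [8] reports a nearly constant temperature during the first 250 ms. Within our theory this would require some additional cooling.

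Finally, cooling by evaporation moves the bias from the exponent to the amplitude. Suppose that evaporating atoms, each carrying a mean energy $U$, hold $s$ fixed. By Eq. (4), every photoexcited atom is then accompanied by $Q/(U-\mu-Ts)$ evaporated ones. The total loss rate gives an apparent fraction

$$
Z_{cc}^{\rm app}=Z_{cc}\Big(1+\frac{Q}{U-\mu-Ts}\Big),
$$

again independently of laser power. The initial loss rate in a deep trap is free of both effects.

## III. Conclusion

We have expressed the density exponent of an optically probed Fermi gas through equilibrium quantities, at any coupling and temperature. For the trapped degenerate gas on the BCS side it is $327/110+1.80\,k_Fa$, in place of $3/2$. For the uniform unitary superfluid it lies between $\zeta_e/(\xi\zeta)\approx0.36$ and $1/2$. Its precise value there requires one further universal number, the mean kinetic energy $\bar K$ of a close pair, which we have not calculated. Recording the cloud size together with the atom number in a deep trap would test these predictions.

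## Supplementary Information

### A. Effective range and pair spectrum

The two-body amplitude at energy $k^2/m$ involves the closed channel only through $g_0+\Lambda^2/(k^2/m-E_b)$, where $g_0$ is the background coupling [Eq. (56) of Ref. 3]. The rescaling turns this into $g_0+\Lambda^2/(k^2/m\lambda-E_b)$. At $\lambda=1$, the derivative $\partial_\lambda$ therefore acts on the amplitude as $(k^2/m)\,\partial_{E_b}$. Matching powers in $k\cot\delta=-a^{-1}+r_ek^2/2+\dots$ gives

$$
\partial_\lambda a^{-1}=0,\qquad \partial_\lambda r_e=-\frac2m\,\partial_{E_b}a^{-1}.
$$

The leading correction to the zero-range energy is linear in $r_e$, with a model-independent coefficient [15]. Thus $\partial_\lambda E=(\partial E/\partial r_e)\,\partial_\lambda r_e$, while $N_b=(\partial E/\partial a^{-1})\,\partial_{E_b}a^{-1}$. Their ratio gives the second form of Eq. (3).

For explicit calculations we insert eigenstates in Eq. (2). This shows that $2\epsilon$ is the mean of $E_i-E_f$, weighted by the thermal probability of $|i\rangle$ times $|\langle f|\phi|i\rangle|^2$. It is therefore the first moment of the occupied molecular spectrum.

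Let $G_0=(\omega-E_b-P^2/4m)^{-1}$ and $g=g_0+\Lambda^2G_0$. Dyson's equation relates the molecular propagator $G$ to the in-medium pair vertex $\mathcal T$:

$$
G=g_0G_0/g+(\Lambda G_0/g)^2\,\mathcal T .
$$

For a broad resonance, $G_0/g$ is real and constant over the energies of the gas. The molecule density $n_b$ of a uniform normal gas then obeys

$$
\{n_b,\ 2\epsilon n_b\}\propto\int d^3P\,d\omega\;\{1,\ \omega\}\,\frac{-\mathrm{Im}\,\mathcal T(P,\omega)}{e^{(\omega-2\mu)/T}-1}. \tag{S1}
$$

### B. Heat per lost atom at weak coupling

In this section the gas is uniform, momenta are in units of $k_F$, $Y=k_Fa/\pi$ and $\ell=\ln2$.

Write $\mathcal T^{-1}=m/4\pi a+\Pi$. Through first order in $a$, $\Pi$ is the renormalized pair bubble with energies shifted by the Hartree term $\Sigma=2\pi an/m$. Other self-energy and vertex corrections begin at order $a^2$.

We have $-\mathrm{Im}\,\mathcal T=|\mathcal T|^2\,\mathrm{Im}\,\Pi$. The Bose factor in Eq. (S1) converts the Pauli factor $1-f_1-f_2$ in $\mathrm{Im}\,\Pi$ into $f_1f_2$, where $f_i$ is the Fermi occupation of $\mathbf p_i$. A pair of energy $E_F(p_1^2+p_2^2)+2\Sigma$ is thus removed with weight

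$$
f_1f_2\,|\mathcal T|^2\propto f_1f_2\,(1+2YR),\qquad R=\frac1\pi\,\mathrm P\!\!\int\frac{f_3\,d^3p_3}{(\mathbf p_3-\mathbf p_1)\cdot(\mathbf p_3-\mathbf p_2)} .
$$

Since $\mu=E_F+\Sigma+O(a^2)$, for $T\ll T_F$ we obtain

$$
n_b\propto n^2\big(1+2Y\langle R\rangle\big),\qquad \frac{Q}{E_F}=\frac25-2Y\Big(\langle p_1^2R\rangle-\frac35\langle R\rangle\Big). \tag{S2}
$$

The brackets average $\mathbf p_1$ and $\mathbf p_2$ over the unit ball.

Both averages are instances of

$$
J=\mathrm P\!\!\int\frac{h_1(p_1^2)\,h_2(p_2^2)\,h_3(p_3^2)}{(\mathbf p_3-\mathbf p_1)\cdot(\mathbf p_3-\mathbf p_2)}\,d^3p_1\,d^3p_2\,d^3p_3 .
$$

Take first $h_i(z)=e^{-\beta_iz}$, and use $\mathrm P(1/z)=\mathrm{Im}\int_0^\infty e^{i\tau z}d\tau$. The momentum integral is Gaussian, and

$$
\begin{aligned}
J&=\pi^{9/2}\,\mathrm{Im}\int_0^\infty\Big[\beta_1\beta_2\beta_3-i\tau\beta_1\beta_2+\frac{\tau^2}{4}(\beta_1+\beta_2+\beta_3)\Big]^{-3/2}d\tau\\
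&=\frac{2\pi^{9/2}}{\sqrt{\beta_1\beta_2\beta_3}\,(\beta_1+\beta_3)(\beta_2+\beta_3)} .
\end{aligned}
$$

Because $J$ is trilinear, inverting the Laplace transforms gives, for general $h_i$,

$$
J=2\pi^3\int_0^\infty\!\!\int_0^\infty F_1(u)F_2(v)F_3(u+v)\,du\,dv,\qquad F_i(u)=\int_0^\infty\frac{h_i(z+u)}{\sqrt z}\,dz .
$$

A Fermi step gives $F=2\sqrt{1-u}$, and an extra factor $p^2$ multiplies this by $(1+2u)/3$. Set $t^2=1-u-v$ and integrate over $u-v$. The required integrals become

$$
\begin{aligned}
I_j&=\iint_{u+v<1}t^{2j}\sqrt{(1-u)(1-v)(1-u-v)}\,du\,dv\\
&=\int_0^1t^{2j+2}\Big[t(1-t^2)+(1+t^2)^2\Big(\frac\pi4-\arctan t\Big)\Big]dt .
\end{aligned}
$$

Integration by parts gives $I_0=(22-4\ell)/105$ and $I_1=(74+12\ell)/945$. Dividing $J$ by $\pi(4\pi/3)^2$ and symmetrizing in $u$ and $v$, we find

$$
\langle R\rangle=9I_0=\tfrac{6}{35}(11-2\ell),\qquad \langle p_1^2R\rangle=3(2I_0-I_1)=\tfrac{1}{45}(46-12\ell).
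$$

The first value reproduces the known second-order energy [24]. Substitution in Eq. (S2) yields

$$
Q=\frac25E_F\Big[1+\frac{172+96\ell}{315}\,Y\Big]. \tag{S3}
$$

### C. Trap average

We use the standard dilute-gas results [24]

$$
\frac{\mu}{E_F}=1+\frac43Y+\frac{4}{15}(11-2\ell)Y^2,\qquad \frac{m^*}{m}=1+\frac{8}{15}(7\ell-1)Y^2 .
$$

The entropy density is proportional to $m^*k_FT$. With $w=a\sqrt{2m\mu}/\pi$, inversion gives $k_F=\sqrt{2m\mu}\,[1-\frac23w+\frac4{45}(3\ell-4)w^2]$. Together with Eqs. (S2) and (S3), this leads to

$$
\begin{aligned}
n&\propto\mu^{3/2}\big[1-2w+\tfrac4{15}(1+3\ell)w^2\big],\\
m^*k_F&\propto\mu^{1/2}\big[1-\tfrac23w+(4\ell-\tfrac89)w^2\big],\\
n_b&\propto\mu^3\big[1-\tfrac8{35}(1+3\ell)w\big],\\
n_bQ&\propto\tfrac25\mu^4\big[1-\tfrac8{63}(8+3\ell)w\big].
\end{aligned}
$$

The last two lines share one proportionality constant.

In the trap we replace $\mu$ by $\mu-V$ and integrate with measure $\sqrt V\,dV$. Each power $\mu^j$ becomes $\mu^{j+3/2}\,\mathrm B(\frac32,j+1)$, where $\mathrm B$ is the beta function. All these integrals converge at the edge. With $w$ evaluated at the center,

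$$
\begin{aligned}
N&\propto\mu^3(1+n_1w+n_2w^2),& n_1&=-\frac{512}{105\pi},\quad n_2=\frac{1+3\ell}{6},\\
\sigma&\propto\mu^2(1+\sigma_1w+\sigma_2w^2),& \sigma_1&=-\frac{64}{45\pi},\quad \sigma_2=2\ell-\frac49,\\
N_b&\propto\mu^{9/2}(1+c_1w),& c_1&=-\frac{63\pi(1+3\ell)}{1024},\\
N_bQ&\propto\tfrac{16}{55}\mu^{11/2}(1+q_1w),& q_1&=-\frac{1155\pi(8+3\ell)}{32768}.
\end{aligned}
$$

From here on, $E_F$ and $Y$ refer to the trapped gas, for which $N\propto E_F^3$. The first line gives

$$
\ln\frac{\mu}{E_F}=-\frac{n_1}{3}Y+\Big(\frac{2n_1^2}{9}-\frac{n_2}{3}\Big)Y^2,\qquad w=Y\Big(1-\frac{n_1}{6}Y\Big).
$$

The other three lines become

$$
\begin{aligned}
Z_{cc}&\propto E_F^{3/2}(1+d_1Y),\\
Q&=\tfrac{16}{55}E_F(1+d_2Y),\\
\ln(\sigma/E_F^2)&=\text{const}+\frac{64}{35\pi}Y+d_3Y^2,
\end{aligned}
$$

with

$$
\begin{aligned}
d_1&=c_1-\tfrac32n_1=1.7330,\\
d_2&=q_1-c_1-\tfrac13n_1=-0.0036,\\
d_3&=\tfrac49n_1^2-\tfrac23n_2-\tfrac16n_1\sigma_1+\sigma_2-\tfrac12\sigma_1^2=1.4508 .
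\end{aligned}
$$

Integrating $\mu$ over $N$ gives $\partial_Ye_0=\frac{1024}{945\pi}E_F(1+d_1Y)$, which agrees with Eq. (23) of Ref. [3]. Equation (11) is then

$$
\Big(\frac{\partial\ln Z_{cc}}{\partial e}\Big)_N=-\frac{27}{16E_F}\Big[1+\Big(\frac{35\pi}{32}d_3-d_1\Big)Y\Big].
$$

Since $Y\propto T_F^{1/2}$, we have $\alpha_{\rm eq}=\frac32+\frac12d_1Y$. Equation (5) gives

$$
\alpha=\frac32+\frac{d_1}{2}Y+\frac{81}{55}\Big[1+\Big(\frac{35\pi}{32}d_3-d_1+d_2\Big)Y\Big].
$$

The last coefficient is $3.249=1.034\,\pi$, which establishes Eq. (12).

### D. Bound at all temperatures

At leading order in $a$, $Z_{cc}\propto N^{-1}\int n^2$. The profile is that of the ideal gas, $n\propto\mathcal F_{3/2}\big((\mu-V)/T\big)$, where

$$
\mathcal F_j(z)=\frac{1}{\Gamma(j+1)}\int_0^\infty\frac{t^j\,dt}{4\cosh^2[(t-z)/2]},\qquad \mathcal F_j'=\mathcal F_{j-1}.
$$

We first show that the cloud expands. The mean energy of an atom at potential $V$ is $u=V+\frac32T\mathcal F_{5/2}/\mathcal F_{3/2}$. The Cauchy–Schwarz inequality gives $\mathcal F_{5/2}\mathcal F_{1/2}\ge\frac35\mathcal F_{3/2}^2$, so

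$$
\frac{du}{dV}=1-\frac32\Big(1-\frac{\mathcal F_{5/2}\mathcal F_{1/2}}{\mathcal F_{3/2}^2}\Big)\ge\frac25 .
$$

Thus $u$ increases with $V$ while $n$ decreases. Chebyshev's integral inequality gives

$$
\epsilon=\frac{\int n^2u}{\int n^2}<\frac{\int nu}{\int n}=e .
$$

Since $de/d\ln N=\epsilon-e$, the energy per atom grows during the decay. So does $\langle V\rangle=e/2$.

We next bound the shape factor $X=\langle V\rangle^{3/2}N^{-2}\int n^2$, using the measure $\sqrt V\,dV$. We apply two standard comparisons with profiles that have the same $N$ and $\langle V\rangle$ as $n$. The difference between such profiles is orthogonal to every linear function of $V$.

For the lower bound, take $n_-=\max(L,0)$ with $L$ linear and decreasing. Then

$$
\int(n^2-n_-^2)\ge2\int n_-(n-n_-)\ge2\int L\,(n-n_-)=0 .
$$

Evaluating $X$ for $n_-$ gives $X\ge\frac{15}{7}(\frac37)^{3/2}=0.6012$.

For the upper bound, take $n_+$ exponential in $V$. The function $\mathcal F_{3/2}$ is a convolution of log-concave functions and is therefore log-concave [25]. Hence $\ln(n/n_+)$ is concave. The two moment conditions then force $n-n_+$ to have the sign pattern $-,+,-$.

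The sum $n+n_+$ is convex, because $\mathcal F_{-1/2}>0$. Let $L$ now be its chord through the two crossing points. Then $n+n_+-L$ has the pattern $+,-,+$, and

$$
\int(n^2-n_+^2)=\int(n+n_+-L)(n-n_+)\le0 .
$$

This gives $X\le(\frac34)^{3/2}/\Gamma(\frac32)=0.7329$.

The two bounds differ by a factor below $1.22$. Since $Z_{cc}\propto XN\langle V\rangle^{-3/2}$ and $\langle V\rangle$ grows, we conclude that $Z_{cc}(t)/Z_{cc}(0)\le1.22\,N/N_0$. Equation (2) then gives $d(N_0/N)/dt\le1.22\,\Gamma_0$, which completes the proof of Eq. (13).
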